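\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cD}{\mathcal{D}}

\title{Guaranteed key rate of a Quantum Key Distribution backbone with corrupted nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the key rate that a quantum key distribution backbone, of arbitrary topology and link rates, can guarantee when $t$ unknown nodes are corrupted and each host has at least one secure access link. It equals the smallest fractional spanning tree packing number of the backbone after deletion of at most $t$ nodes. A protocol with one public message per node attains it. For keys between backbone nodes, the same protocol guarantees at least half of the best possible all-pairs rate, whereas multipath relaying can lose a factor $t+1$. The rate is preserved under active attacks.
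\end{abstract}

\section{Introduction}

Quantum Key Distribution (QKD) links are short and slow, so distant users must obtain their keys through relays, and link keys are a scarce resource. The Secoqc architecture of Dianati and All\'eaume \cite{DA} organizes the relays in a redundant mesh of Quantum Backbone (QBB) nodes and offers hosts a service with a guaranteed key rate. Session keys travel hop by hop under one-time pads, and are secret only if every node on the path is honest.

Later work removed this assumption: with $t$ corrupted nodes, a secret key can be delivered as long as no $t$ nodes separate the users \cite{DDWY,Salvail,Mizuki}. How much key can be delivered is far less understood. The optimal rates known to us concern special topologies or links of equal rate. For a general backbone, the best guarantee we know is that of optimized multipath relaying, which is a fraction $1/(t+1)$ of the cut bound.

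In this paper we treat every backbone and every $t$. Let $\sigma_t$ be the smallest strength (fractional spanning tree packing number), and $\lambda_t$ the smallest cut, left after deleting at most $t$ nodes. We show the following.
\begin{enumerate}
\item The rate that can be guaranteed to any two hosts, each having at least one secure access link, is exactly $\sigma_t$. The upper bound covers interactive and nonlinear protocols (Theorem~\ref{th:hosts}).
\item Any two QBB nodes obtain the rate $\sigma_t\ge\lambda_t/2$, and no protocol guarantees more than $\lambda_t$. The fraction $1/(t+1)$ is thus replaced by $1/2$, and no larger constant is possible. On some backbones our protocol is exactly optimal and beats every multipath protocol by a factor arbitrarily close to $t+1$ (Theorem~\ref{th:nodes}).
\item Nodes that deviate from the protocol cause no asymptotic loss of rate. Tampering is detected without any authenticated end-to-end channel. With a broadcast channel, the corrupted nodes can spoil at most $t(t+1)$ rounds in total (Theorem~\ref{th:active}).
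\end{enumerate}

Section~\ref{sec:model} defines the model and the guaranteed rates. Section~\ref{sec:survey} surveys earlier work and explains our design decision. Section~\ref{sec:arch} specifies the links and nodes of the proposed backbone and proves its security. Section~\ref{sec:services} establishes what its services guarantee, together with the upper bounds.

\section{Application of QKD Links to End-to-End Key Distribution}\label{sec:model}

A network is a finite undirected graph $G=(V,E)$ without loops, in which link $e$ has a key rate $c_e>0$. We write $c(E')$ for the total rate of a set $E'$ of links. During a time $N$, link $e$ gives its two ends a uniform key $X_e$ of $\lfloor Nc_e\rfloor$ bits, independent of all other keys. Since QKD is composable \cite{Renner}, replacing these ideal keys by real ones only adds the security parameters of the links to the final error.

In a protocol, the nodes send finitely many public messages $F=(F_1,F_2,\dots)$ in a fixed order. Each message depends on the link keys and private randomness of its sender, and on the earlier messages. Two nodes, Alice ($A$) and Bob ($B$), then output $\ell$-bit strings $K$ and $\hat K$. The other nodes are relays. Until Section~\ref{sec:active}, all nodes follow the protocol and messages are delivered unchanged.

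An \emph{attack} is a set $D$ of \emph{exposed} links, whose keys $X_D$ are known to the eavesdropper Eve. Corrupting a node exposes all its links. (It also reveals the private randomness of the node. Our protocol uses none, and our upper bounds do not need Eve to have it.) The users know a family $\cD$ of possible attacks, but not which one takes place. A rate $r$ is achievable if there are protocols such that, as $N\to\infty$,
\[
\ell/N\to r,\qquad \Pr[K\ne\hat K]\to0,\qquad H(K\mid F,X_D)\ge \ell-o(N)\quad\text{for all }D\in\cD .
\]
The capacity $C$ is the supremum of the achievable rates. These requirements are weak, which makes upper bounds stronger. Our protocol will have no error and perfect secrecy.

A backbone must serve every pair of users. For a backbone $G$ and $0\le t\le |V|-2$, we consider two guarantees.
\begin{enumerate}
\item \emph{Between hosts.} Alice and Bob are two additional nodes. Each is attached to a nonempty set of QBB nodes by access links of rate at least $c(E)$, so that access is not the bottleneck. Eve corrupts at most $t$ QBB nodes and may expose further access links, provided that each host keeps at least one unexposed access link. The hosts do not know which one it is. We write $\Gamma_t(G)$ for the infimum of the capacity over all attachments. The protocol may depend on the attachment.
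\item \emph{Between QBB nodes.} Alice and Bob are nodes of $G$, and Eve corrupts at most $t$ other nodes. We write $g_t(G)$ for the minimum of the capacity over all pairs. The protocol may depend on the pair.
\end{enumerate}

For a network $H$ with at least two nodes, let $\lambda(H)$ be the smallest rate of a cut. For a partition $P$ of its nodes, let $E_H(P)$ be the set of links joining different parts. The \emph{strength} of $H$ is
\[
\sigma(H)=\min_{|P|\ge2}\ \frac{c(E_H(P))}{|P|-1}.
\]
Partitions into two parts give $\sigma(H)\le\lambda(H)$. Summing the cuts around the parts gives $2c(E_H(P))\ge |P|\,\lambda(H)$, and so $\sigma(H)\ge\lambda(H)/2$. Hence
\begin{equation}\label{eq:half}
\frac{\lambda_t}{2}\le\sigma_t\le\lambda_t,\qquad\text{where}\quad
\sigma_t=\min_{|T|\le t}\sigma(G-T),\quad \lambda_t=\min_{|T|\le t}\lambda(G-T),
\end{equation}
and $T$ ranges over sets of nodes. Strength is computable in polynomial time \cite{Cunningham}, and therefore so is $\sigma_t$ for fixed $t$.

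\section{QKD networks with corrupted nodes}\label{sec:survey}

Existing protocols can be sorted by what a relay does with its keys. This gives three families: 1) forwarding; 2) resharing and network coding; 3) publishing sums.

With forwarding, Alice sends shares along several paths, and only Bob combines them. This multipath method comes from secure message transmission \cite{DDWY} and was adapted to Secoqc by Salvail et al.\ \cite{Salvail}. Robertson, Schaffner and Verschoor \cite{RSV} recently gave it provable integrity, and Solomons et al.\ \cite{Solomons} studied flooding through partially trusted nodes. Xu, Ding and Dai \cite{Xu} found the capacity for a single layer of curious relays. The weakness of forwarding is that the redundancy needed in one part of the network must be carried across every other part.

With resharing, relays recombine the shares on the way. This has been analysed for layered networks \cite{Beals,Clermont}. Secure network coding has also been applied to QKD networks \cite{Hayashi}, and Sayyari and Langberg \cite{Sayyari} obtain key rates against corrupted nodes in terms of vertex connectivity. Unequal link rates are a known difficulty. For directed networks without public discussion, Cui, Ho and Kliewer \cite{Cui} showed that cancelling keys at relays can help, and that the cut bound is not always achievable.

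In the third family, each relay publishes linear combinations of its link keys, an idea that goes back to Chaum \cite{Chaum}. Kato, Fujiwara and Tsurumaru \cite{Kato} formalized such key relay protocols. A key of one symbol can be shared exactly when no attack separates the users \cite{Mizuki,Ando}, and Ando et al.\ \cite{Ando} proved that linear protocols need only one announcement per node. These results concern feasibility with one symbol per link. The closest work to ours is that of Zhao and Sun \cite{ZS} on secure summation. With generic coding matrices they obtain the optimal key size in the fully symmetric case, which for pairwise keys is the complete graph with equal rates. For other graphs they decide only whether the rate is positive.

Strength is known to be the conference key capacity when all nodes are trusted \cite{CN,Nitinawarat,Trushechkin}. The protocols for that problem choose a packing of spanning trees. We cannot do the same, because the trees would have to avoid a set of nodes that we do not know.

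Our design decision is to use the third family with generic coefficients, as in \cite{ZS}, and to select no paths or trees at all. Trees appear only in the proof, with a different packing for each attack. The linear algebra behind this step is known from the rigidity theory of bar-and-body frameworks \cite{Tay,WW}. What is new here is the resulting rate for arbitrary networks under an unknown attack, the matching upper bound of Theorem~\ref{th:partition}, and the consequences listed in the introduction.

\section{Architecture of the Coded Backbone}\label{sec:arch}

\subsection{Network Structure}

In this section $G=(V,E)$ is the whole network, including any hosts. The operator fixes a target rate $r>0$, an integer $s$, and a field $\Fq$ with $q=2^b$. The network works in rounds of duration $N=sb$, and each round uses fresh link keys to deliver
\[
R=\lfloor sr\rfloor-|E|
\]
field symbols. We take $s$ large enough that $R\ge3$. The key rate is $R/s$, which tends to $r$ as $s$ grows.

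We call a subgraph $H$ of $G$ \emph{strong} if it has at least two nodes and $\sigma(H)\ge r$. The aim is that the key be secret whenever Alice and Bob lie in a strong subgraph with no exposed link.

\subsection{QBB Links}

In each round, link $e$ supplies $\lfloor sc_e\rfloor$ uniform symbols of $\Fq$. We view each symbol $x_j$ as an edge parallel to $e$, which turns every subgraph of $G$ into a multigraph.

\begin{lemma}\label{lem:trees}
The multigraph of a strong subgraph $H$ contains $R$ edge-disjoint spanning trees.
\end{lemma}

\begin{proof}
By the theorem of Tutte and Nash-Williams \cite{Tutte,NW}, such trees exist if and only if every partition $P$ of the nodes is crossed by at least $R(|P|-1)$ edges. For $|P|\ge2$ the number of crossing edges is at least
$s\,c(E_H(P))-|E|\ge sr(|P|-1)-|E|\ge R(|P|-1)$.
\end{proof}

Each symbol position $j$ is given a public \emph{coding vector} $m_j\in\Fq^R$. These vectors are chosen once and are used in all rounds and for all pairs of users. For a subgraph $H$ with node set $W$, and $v\in W$, put
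\[
z_v^H=\sum_{j\text{ in }H,\ j\text{ incident with }v}x_j\,m_j\ \in\Fq^R .
\]
Every symbol occurs at two nodes and the characteristic is $2$, so $\sum_{v\in W}z^H_v=0$. We call the coding vectors \emph{good} if, for every strong $H$, the tuple $(z^H_v)_{v\in W}$ is uniform among the tuples with sum zero. Equivalently, any $|W|-1$ of its entries are independent and uniform.

\begin{lemma}\label{lem:good}
Independent uniform coding vectors are good with probability at least $1-2^{|E|}R|V|/q$.
\end{lemma}

\begin{proof}
Fix a strong $H$ and a node $w\in W$. It suffices that the linear map from the symbols of $H$ to $(z_v^H)_{v\in W\setminus\{w\}}$ be onto. Restrict this map to the $R(|W|-1)$ symbols of the trees given by Lemma~\ref{lem:trees}. Its matrix is then square, and its determinant is a polynomial of degree at most $R|V|$ in the entries of the coding vectors.

This polynomial is not zero. To see this, give every edge of the $i$th tree the $i$th standard basis vector. After reordering rows and columns, the matrix is block diagonal. Its $i$th block is the incidence matrix of the $i$th tree without the row of $w$, which is invertible.

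By the Schwartz--Zippel lemma, the determinant vanishes at a uniform point with probability at most $R|V|/q$. A strong subgraph is connected, hence determined by its links, so there are at most $2^{|E|}$ of them. The union bound finishes the proof.
\end{proof}

Symbols of $b\ge|E|+\log_2(R|V|/\varepsilon)$ bits therefore give good vectors except with probability $\varepsilon$. From now on, good vectors are fixed.

\subsection{QBB Node}

A node needs no routing table for keys. One round consists of three steps.
\begin{enumerate}
\item Every node $v$ computes $z_v=z_v^G$ from its key stores.
\item Every relay $v$ publishes $z_v$.
\item Alice outputs $K=z_A$, and Bob outputs $\hat K=z_B+\sum_{v\ne A,B}z_v$.
\end{enumerate}

\begin{theorem}\label{th:rate}
The outputs always agree. If $A$ and $B$ lie in a strong subgraph with no link in $D$, then $K$ is uniform and independent of $(F,X_D)$. Consequently, if this holds for every $D\in\cD$, then $C\ge r$.
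\end{theorem}

\begin{proof}
Agreement follows from $\sum_v z_v=0$. Let $H$ be the strong subgraph and $W$ its node set. Condition on all symbols outside $H$. This fixes the exposed symbols and every $z_v$ with $v\notin W$. For $v\in W$, the vector $z_v$ is $z_v^H$ plus a constant. Since the coding vectors are good, the $z_v$ with $v\in W\setminus\{B\}$ are independent and uniform. One of them is $K$, and the others are the remaining public messages. This proves secrecy. The bound on $C$ follows by letting $s\to\infty$.
\end{proof}

The protocol can also be run on an overlay. A path becomes a virtual link when each inner node publishes the sum of the two key segments reserved for that path. The virtual link is secret unless one of its links is exposed, so Theorem~\ref{th:rate} applies to it. Multipath relaying is the overlay whose only nodes are $A$ and $B$. Every multipath rate is therefore also available in this architecture.

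\section{Services Provided by the Coded Backbone}\label{sec:services}

We first bound what any protocol can offer. We then derive the two guaranteed rates, and finally consider active attacks.

\subsection{Limits on Any Service}

For a set $S$ of nodes, let $\Omega_S$ be their link keys and private randomness, and let $\delta(S)$ be the set of links with exactly one end in $S$. The following property of public discussion is standard.

\begin{lemma}\label{lem:indep}
If a set $\Lambda$ of links contains $\delta(S)$, then $\Omega_S$ and $\Omega_{V\setminus S}$ are independent given $X_\Lambda$ and any initial segment of $F$.
\end{lemma}

\begin{proof}
Given $X_\Lambda$, they depend on disjoint sets of independent variables. The event that the segment has a given value is the intersection of a condition on $\Omega_S$ and a condition on $\Omega_{V\setminus S}$. Conditioning on such an event preserves independence.
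\end{proof}

Secrecy and Fano's inequality give, for every subset $D'$ of an attack in $\cD$,
\begin{equation}\label{eq:fano}
I(K;\hat K\mid F,X_{D'})\ge\ell-o(N).
\end{equation}
Let $D\in\cD$, and let $S$ contain $A$ but not $B$. By Lemma~\ref{lem:indep}, $K$ and $\hat K$ are independent given $F$ and $X_{D\cup\delta(S)}$. Hence $I(K;\hat K\mid F,X_D)\le H(X_{\delta(S)\setminus D})$, which gives the usual \emph{cut bound}
\begin{equation}\label{eq:cut}
C\le c(\delta(S)\setminus D).
\end{equation}
This bound would hold even if the attack were known. The next one uses the fact that a single protocol must withstand several attacks.

\begin{theorem}\label{th:partition}
Let $V_0,\dots,V_k$ be a partition of $V\setminus\{A\}$ with $k\ge1$ and $B\in V_0$. Let $E_j$ be the set of links between $A$ and $V_j$, and let $D_0\subseteq E$. Suppose that for each $i\in\{1,\dots,k\}$, some attack in $\cD$ contains $D_0$ and all $E_j$ with $j\ne i$. Let $E^\times$ be the set of links outside $D_0$ that join two different parts. Then
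\[
C\le c(E^\times)/k .
\]
\end{theorem}

\begin{proof}
All entropies and independence statements in this proof are conditioned on $X_{D_0}$. Let $X$ be the keys of $E^\times$ and $Y_j$ the keys of $E_j\setminus D_0$. Write $Y=(Y_0,\dots,Y_k)$, and $Y_{-i}$ for $Y$ without $Y_i$. Lemma~\ref{lem:indep} gives two facts, for every initial segment $F'$ of $F$:
\begin{enumerate}
\item[(i)] given $(Y,F')$, the data $\Omega_A$ are independent of $(X,\Omega_B)$;
\item[(ii)] for $j\ne i$, given $(X,Y_{-i},F')$, the data $\Omega_{V_j}$ are independent of $Y_i$.
\end{enumerate}
Fix $i\ge1$. By \eqref{eq:fano}, and by data processing with (i) and then (ii),
\[
\ell-o(N)\le I(K;\hat K\mid Y_{-i},F)\le I(Y_i;\hat K\mid Y_{-i},F)\le I(Y_i;X\mid Y_{-i},F).
\]
Since $X$ and $Y$ are independent, the last term equals
\[
H(X\mid Y_{-i},F)-H(X\mid Y,F)=I(X;F\mid Y)-I(X;F\mid Y_{-i})=\sum_p(\alpha_p-\beta_{p,i}),
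\]
where, by the chain rule,
\[
\alpha_p=I(X;F_p\mid Y,F_{<p}),\qquad \beta_{p,i}=I(X;F_p\mid Y_{-i},F_{<p}).
\]
We claim that $\alpha_p\le\beta_{p,i}$ unless $F_p$ is sent from $V_i$. If Alice sends it, then $\alpha_p=0$ by (i). If it is sent from $V_j$ with $j\neq i$, then
\begin{align*}
\alpha_p&=H(F_p\mid Y,F_{<p})-H(F_p\mid X,Y,F_{<p})\\
&\le H(F_p\mid Y_{-i},F_{<p})-H(F_p\mid X,Y_{-i},F_{<p})=\beta_{p,i},
\end{align*}
because dropping $Y_i$ cannot decrease the first entropy and, by (ii), does not change the second. This proves the claim. As $\beta_{p,i}\ge0$, we obtain
\[
\ell-o(N)\le\sum_{p:\ F_p\text{ sent from }V_i}\alpha_p .
\]
For different $i$, these sums involve different messages. Adding them gives
\[
k\ell-o(N)\le\sum_p\alpha_p=I(X;F\mid Y)\le H(X)\le N\,c(E^\times).\qedhere
\]
\end{proof}

\subsection{Guaranteed Key Rate between Hosts}

\begin{theorem}\label{th:hosts}
For every backbone $G$ and every $0\le t\le|V|-2$,
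\[
\Gamma_t(G)=\sigma_t=\min_{|T|\le t}\ \min_{P}\ \frac{c(E_{G-T}(P))}{|P|-1},
\]
where $P$ ranges over the partitions of $V\setminus T$ into at least two parts.
\end{theorem}

\begin{proof}
For the lower bound, assume $\sigma_t>0$ and take $r=\sigma_t$. Consider any attachment and any permitted attack, with corrupted set $T$. The subgraph $G-T$ is strong and has no exposed link. Each host has an unexposed access link, which must end in $G-T$ and has rate at least $c(E)\ge r$.

Attaching a new node by one link of rate at least $r$ keeps a subgraph strong. Indeed, a partition has more parts than its restriction to the old nodes only if the new node is alone in its part, and then the new link crosses the partition. So both hosts lie in a strong subgraph with no exposed link, and Theorem~\ref{th:rate} applies.

For the upper bound, let $T$ and $P=\{W_0,\dots,W_k\}$ attain the minimum. Attach Bob to one node of $W_0$, and Alice to one node in each of $W_1,\dots,W_k$. For each $i\ge1$, Eve may corrupt $T$ and expose all of Alice's access links except the one to $W_i$. Apply Theorem~\ref{th:partition} with $V_0=W_0\cup T\cup\{B\}$, with $V_i=W_i$ for $i\ge1$, and with $D_0$ the set of links incident with $T$. Then $E^\times=E_{G-T}(P)$, so the capacity for this attachment is at most $\sigma_t$.
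\end{proof}

For pairwise keys, this also gives the optimal rate of secure summation \cite{ZS} on every graph. In that problem each node $v$ has an independent uniform input $I_v$ and sends one message. The messages must reveal $\sum_vI_v$ and nothing more, even together with the data of any $t$ nodes. Sending $I_v+z_v$ achieves the rate $\sigma_t$, by the definition of good vectors.

Conversely, any summation protocol can serve two hosts at the same rate. Take $I_v=y_v+y'_v$, where $y_v$ and $y'_v$ are keys of the access links from $v$ to Alice and to Bob, or published random values where there is no such link. Both hosts can compute $K=\sum_vy_v$. If $y_a$ and $y'_{a'}$ are unexposed, Eve learns at most their sum, so $K$ is secret. By Theorem~\ref{th:hosts}, the rate is at most $\sigma_t$. On the complete graph with unit rates, $\sigma_t=(|V|-t)/2$, which agrees with \cite{ZS}.

\subsection{Guaranteed Key Rate between QBB Nodes}

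A multipath protocol reserves rates $f_\pi$ on paths $\pi$ from $A$ to $B$, within the link rates. It relays one key along each path, after which Alice and Bob may process these keys in any way. Every relay on a path learns the key of that path. By \eqref{eq:cut} and Theorem~\ref{th:rate}, applied to the overlay, the best resulting rate is
\[
\min_{T}\ \sum_{\pi\text{ avoiding }T}f_\pi ,
\]
where $T$ ranges over the sets of at most $t$ relays. Let $\mu_t(G)$ be this quantity maximized over $f$ and then minimized over the pair $A,B$.

\begin{theorem}\label{th:nodes}
\leavevmode
\begin{enumerate}
\item[(a)] Every backbone satisfies $\lambda_t/2\le\sigma_t\le g_t\le\lambda_t$.
\item[(b)] For all integers $h>t\ge1$, some backbone has $\lambda_t\ge2(h-t)$ and $g_t\le\frac{t+2}{t+1}\,h$.
\item[(c)] Every backbone satisfies $\mu_t\ge\lambda_t/(t+1)$. For all integers $h>t\ge1$, some backbone has $\sigma_t=g_t=\lambda_t=h-t$ and $\mu_t\le h/(t+1)$.
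\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first inequality is in \eqref{eq:half}. The second is Theorem~\ref{th:rate} with the subgraphs $G-T$. For the third, take a set $T$ and a cut attaining $\lambda_t$, choose $A$ and $B$ on opposite sides, and use \eqref{eq:cut}.

(b) Arrange $t+2$ sites $V_0,\dots,V_{t+1}$ in a ring. Each site is a complete graph on $h$ nodes with links of rate $2h$. Consecutive sites are joined by a perfect matching of links of rate $1$. Add a node $A$, joined by links of rate $2h$ to one node $a_i\in V_i$ for each $i=1,\dots,t+1$. Take $B\in V_0$.

Delete at most $t$ nodes, and consider a cut of what remains. If it contains a link of rate $2h$, its rate is at least $2(h-t)$. Otherwise it splits no site, and $A$, if present, is on the same side as a surviving neighbour. Both sides then contain a site, so the cut contains what is left of two matchings. Each has at least $h-t$ links. Thus $\lambda_t\ge2(h-t)$.

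Corrupting the $t$ nodes $a_j$ with $j\ne i$ exposes all links of $A$ except the one to $V_i$. Theorem~\ref{th:partition}, with $k=t+1$ and $D_0=\emptyset$, gives $C\le(t+2)h/(t+1)$.

(c) The first claim follows from the usual multiroute flow argument \cite{Kishimoto}. Limit the flow through each relay to $\lambda_t/(t+1)$. Consider a set of relays and links that separates $A$ from $B$. If it has at most $t$ relays, its links have total rate at least $\lambda_t$. Otherwise its relays have total capacity at least $\lambda_t$. By the max-flow min-cut theorem there is a flow of value $\lambda_t$, and any $t$ relays meet at most $t\lambda_t/(t+1)$ of it.

For the second claim, take two complete graphs $Q_1,Q_2$ on $h$ nodes each, with links of rate $h$, joined by a perfect matching of links of rate $1$. Join a further node $A$ to $t+1$ nodes of $Q_1$ by links of rate $h$, and take $B\in Q_2$.

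After deletion of at most $t$ nodes, the links of rate $h$ divide the remaining nodes into exactly two connected components. Consider a partition into $p\ge2$ parts, of which $p_1$ meet the first component and $p_2$ meet the second. At least $p_1+p_2-2$ links of rate $h$ cross it. If $p_1+p_2>p$, the crossing rate is at least $h(p-1)$. Otherwise no part meets both components, so all surviving matching links cross, and the crossing rate is at least $h(p-2)+h-t$. In both cases it is at least $(h-t)(p-1)$, so $\sigma_t\ge h-t$. Deleting $t$ nodes of $Q_2$ shows that $\lambda_t\le h-t$, and (a) gives the equalities.

Every path from $A$ to $B$ uses the matching, so $\sum_\pi f_\pi\le h$. Every path also starts with one of the $t+1$ neighbours of $A$. Corrupting the $t$ neighbours that are most used as a first hop leaves at most $h/(t+1)$.
\end{proof}

As $h\to\infty$, the bound on $g_t/\lambda_t$ in (b) tends to $(t+2)/(2t+2)$. So the cut bound can be unachievable with a single corrupted node, in spite of free public discussion. Letting $t$ grow shows that no protocol can improve the constant $1/2$ in (a). In (c), the gain over multipath relaying tends to $t+1$. For instance, with two sites of twelve nodes and $t=3$, the coded backbone attains the optimal rate $9$, while no multipath protocol exceeds $3$.

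\subsection{Service under Active Attacks}\label{sec:active}

We now let a fixed set $T$ of at most $t$ relays behave arbitrarily. Eve may also choose the keys of their links before each round. We use two known tools: the algebraic manipulation detection code of Cramer et al.\ \cite{AMD}, applied to multipath relaying in \cite{RSV}, and dispute control \cite{BH}.

Alice splits her vector as $z_A=(K,u,w)$, with $K\in\Fq^{R-2}$ and $u,w\in\Fq$. The key is now $K$. Let $d$ be the odd number in $\{R,R+1\}$. Alice sends the tag
\[
\tau=w+f(K,u),\qquad f(K,u)=u^d+\sum_{i=1}^{R-2}K_iu^i .
\]
Bob computes his estimate of $z_A$ as before, reading missing or malformed messages as zero. He accepts if the estimate matches the tag he received. The rate $(R-2)/s$ still tends to $r$.

\begin{theorem}\label{th:active}
Suppose that $A$ and $B$ lie in a strong subgraph $H$ with no exposed link.
\begin{enumerate}
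\item[(a)] Let Eve control all classical channels. In each round, $K$ is uniform and independent of her view before Bob's decision. Except with probability $R/q$, Bob either rejects or outputs $K$, and his decision is determined by her view.
\item[(b)] With an authenticated broadcast channel, the protocol can be extended so that (a) still holds and Bob rejects in at most $t(t+1)$ rounds altogether.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The message of an honest relay depends only on its own link keys. The proof of Theorem~\ref{th:rate} therefore shows that $z_A$ is uniform and independent of these messages and of the exposed keys. Since $w$ masks the tag, $(K,u)$ is uniform and independent of Eve's whole view.

Eve knows the correct $z_v$ of every relay, and she knows what Bob receives. So Bob's estimate is $z_A+(\Delta_K,\Delta_u,\Delta_w)$ and his tag is $\tau+\Delta_\tau$, with offsets determined by her view. He accepts exactly when
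\[
f(K+\Delta_K,u+\Delta_u)-f(K,u)=\Delta_\tau-\Delta_w .
\]
If $(\Delta_K,\Delta_u)=0$, his key is correct and Eve can predict his decision. Otherwise, for each $K$, the left side is a nonconstant polynomial in $u$ of degree at most $d-1\le R$. Indeed, if $\Delta_u\ne0$ its leading term is $\Delta_uu^{d-1}$, because $d$ is odd and $R-2<d-1$. If $\Delta_u=0$ it equals $\sum_i(\Delta_K)_iu^i$. Bob then rejects except with probability $R/q$.

(b) When Bob announces a rejection, the key is discarded and every node publishes its link symbols for that round. A relay whose message $z_v$ does not match its published symbols is expelled. Two nodes that publish different values for a common symbol are \emph{in dispute}, and the links between them are deleted. A relay in dispute with $t+1$ nodes is also expelled. The links of expelled relays are deleted, and later rounds omit all deleted links and expelled relays from the sums.

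Every dispute involves a node of $T$. So an honest node has at most $t$ disputes and is never expelled, and only links incident with $T$ are deleted. The subgraph $H$ is untouched, and (a) continues to hold with the same coding vectors.

If a round shows no mismatch and no new dispute, the vectors $z_v$ used in it sum to zero, and Bob accepts. Each rejection thus either expels a node of $T$, or gives a new dispute to a node of $T$ not yet expelled. This can happen at most $t+1$ times for each node of $T$.
\end{proof}

Link failures, which \cite{DA} asks the network to survive, are handled in the same way. Both ends omit the failed link from their sums. No rerouting is needed, and the key stays secret as long as the users lie in a strong subgraph of working, unexposed links.

Two questions remain open. First, our optimality results concern the rate guaranteed to all users. A particular pair may achieve more, and we do not determine its capacity in general. Second, a round draws on every link, so concurrent sessions share the rate $\sigma_t$ in time. This cannot be improved when all sessions have the worst attachment, but for traffic that is mostly local, smaller subgraphs or paths may do better.

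\end{document}
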